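\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\R{\mathbb{R}}

\begin{document}
\title[Radially symmetric Willmore graphs]
{A Linear Equation For Radially Symmetric Willmore Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Li that a smooth radially
symmetric Willmore graph over a disk lies in a plane or a half sphere. The
difference of the principal curvatures, multiplied by $r^2$, solves a
homogeneous linear equation of first order whose coefficient is continuous at
the origin. It vanishes at the origin, hence everywhere. The inhomogeneous form
of the same equation shows that every other radial solution on a punctured disk
lies in an inverted catenoid, with no assumption at the puncture.
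\end{abstract}
\maketitle

\section{Introduction}

Let $\kappa_1,\kappa_2$ be the principal curvatures of a surface in $\R^3$, and
put $H=\kappa_1+\kappa_2$ and $K=\kappa_1\kappa_2$. The surface is called
Willmore when $\Delta_gH+\frac12H^3-2HK=0$, where $g$ is the induced metric. For
the graph of a function $u$, with $v=\sqrt{1+|Du|^2}$ and
$H=\operatorname{div}(Du/v)$, Deckelnick and Dziuk \cite{DD} expressed this
condition as
\begin{equation}\label{W}
\operatorname{div}\left(\frac1v\left(\left(I-\frac{Du\otimes Du}{v^2}\right)
D(vH)-\frac12H^2Du\right)\right)=0.
\end{equation}

The Bernstein problem for \eqref{W} asks whether entire solutions are affine;
see the recent preprints \cite{B1,B2}. Chen and Li settled the radial case by
means of the following local classification \cite[Theorem 1.1]{CL}. We write
$r=\sqrt{x^2+y^2}$ and $D(\rho)=\{r<\rho\}$, where $0<\rho\le\infty$.

\begin{thm}\label{main}
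Suppose that $u=u(r)$ is smooth and solves \eqref{W} on $D(\rho)$. Put $c=u(0)$
and $2a=H(0)$. Then $|a|r<1$ on $D(\rho)$ and
\begin{equation}\label{cap}
u(r)=c+\frac{ar^2}{1+\sqrt{1-a^2r^2}}.
\end{equation}
That is,
\begin{enumerate}
\item for $a=0$, $u$ is the constant $c$;
\item for $a\ne0$, the graph lies in a half sphere of radius $1/|a|$ with pole
$(0,0,c)$.
\end{enumerate}
\end{thm}

In particular, entire radial solutions are constant. (The half sphere is
described in \cite{CL} as centered at $(0,0,c)$. That point is its pole; the
center of the sphere is $(0,0,c+1/a)$.)

The proof rests on the choice of unknown. In terms of
$Q=r^2(\kappa_1-\kappa_2)$, one integration of \eqref{W} gives
\[
Q'+\tfrac12vu'H\,Q=0.
\]
The coefficient depends on $u$, but all that matters is its continuity on
$[0,\rho)$. Since $Q(0)=0$, the graph is totally umbilic. Section \ref{smooth}
contains the whole argument, which uses only calculus.

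In Section \ref{singular} we use the same unknown on a punctured disk. To state
the result we recall the inverted catenoids of \cite{CL}; here $c\ne0$ and $a$
denote new parameters. Inverting the catenary $(|c|\cosh t,\,ct-a)$ in the unit
circle gives the curve
\[
(h(t),\bar h(t))=\frac{(|c|\cosh t,\ ct-a)}{c^2\cosh^2t+(ct-a)^2}.
\]
The positive function $h$ tends to $0$ at $\pm\infty$, and $h'/h\to-1$ at
$+\infty$, so $h$ has a largest critical point $t_{c,a}$. Put
$R_{c,a}=h(t_{c,a})$. Rotating the arc $(r,z)=(h(t),\bar h(t))$, $t>t_{c,a}$,
about the $z$-axis produces a graph $\Sigma_{c,a}$ over
$D(R_{c,a})\setminus\{0\}$.

\begin{thm}\label{main2}
Suppose that $u=u(r)$ is smooth and solves \eqref{W} on
$D(\rho)\setminus\{0\}$. Then $u$ extends to a function in
$C^{1,\alpha}_{\rm loc}(D(\rho))$ for every $0<\alpha<1$, and
\begin{enumerate}
\item $u''(r)=\frac\lambda2\log r+\beta(r)$ for some $\lambda\in\R$ and
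$\beta\in C^0([0,\rho))$;
\item if $\lambda=0$, then $u$ has the form \eqref{cap};
\item if $\lambda\ne0$, then $\rho\le R_{c,a}$ and the graph over the punctured
disk lies in $(0,0,u(0))+\Sigma_{c,a}$, where
\begin{equation}\label{ca}
c=-\frac\lambda4,\qquad
a=\frac\lambda4\log\frac{|\lambda|}8+\frac{3\lambda}8-\frac{\beta(0)}2.
\end{equation}
\end{enumerate}
\end{thm}

Chen and Li reach these conclusions assuming that $u\in C^1(D(\rho))$ or that
the Willmore energy is finite \cite[Theorem 1.2 and Corollary 1.3]{CL}. Neither
assumption is needed here.

\begin{cor}\label{cor}
Every smooth radial solution of \eqref{W} on $\R^2\setminus\{0\}$ is constant.
\end{cor}

We close the introduction with the related work. The proof of Theorem \ref{main}
in \cite{CL} derives a nonlinear second order equation for $u'$, singular at
$r=0$. It proves local uniqueness by a contraction estimate and then compares
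$u$ with the known solutions. Another route uses a second conservation law. The
first integration of \eqref{W} is the first integral of Zheng and Liu \cite{ZL}.
When it vanishes, scale invariance gives the further first integral $vHQ$; see
Zhang, McDargh and Tu \cite{ZMT} and the work of Vassilev and coauthors cited
there. Tu \cite{Tu} obtains the square of this relation from the Langer--Singer
integral for hyperbolic elasticae. On a disk this route yields $HQ=0$ at each
point, and the minimal and spherical branches must then be separated. The same
alternative occurs in the flux argument of Gruber, Toda and Tran \cite{GTT},
which extends work of Palmer \cite{P}. Palmer and P\'ampano
\cite[Theorem 4.1]{PP} show, more generally, that an axially symmetric Helfrich
disk has constant mean curvature or solves a nonlinear second order equation.

Our proof of Theorem \ref{main} needs no singular uniqueness theorem, no second
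conservation law and no separation of branches. Its one equation is equivalent
to the Zheng--Liu integral; our contribution is to read it as a linear equation
for $Q$ that is regular at the axis. The general idea of studying umbilics
through a linear first order equation goes back to Hopf. For Willmore surfaces
without symmetry there is such a system for the Hopf differential and
$\partial_zH$; see \cite[Proposition 2.2]{S}. None of the cited results is
assumed in the proofs below.

\section{Smooth radially symmetric solutions}\label{smooth}

Let $u(r)$ be smooth for $0<r<\rho$, and write $w=u'$, so that
$v=\sqrt{1+w^2}$. The principal curvatures of the graph and their sum are
\[
\kappa_1=\left(\frac wv\right)'=\frac{w'}{v^3},\qquad
\kappa_2=\frac w{rv},\qquad
H=\frac1r\left(\frac{rw}v\right)'.
\]
Hence $Q=r^2(\kappa_1-\kappa_2)$ satisfies
\begin{equation}\label{Q}
Q=r^3\kappa_2'=r^2H-\frac{2rw}v,\qquad Q'=r^2H'.
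\end{equation}

\begin{lem}\label{linear}
If $u$ solves \eqref{W} on $D(\rho)\setminus\{0\}$, then for some constant
$\lambda$
\begin{equation}\label{L}
Q'+\tfrac12vwH\,Q=\lambda rv^2,\qquad 0<r<\rho.
\end{equation}
If $u$ is smooth on $D(\rho)$, then $\lambda=0$.
\end{lem}

\begin{proof}
The matrix $I-v^{-2}Du\otimes Du$ multiplies radial vectors by
$1-w^2/v^2=v^{-2}$. So the vector field in \eqref{W} is
$f\,\partial/\partial r$ with
\[
f=\frac{(vH)'}{v^3}-\frac{wH^2}{2v}.
\]
Its divergence is $(rf)'/r$, so $rf$ is a constant $\lambda$. If $u$ is smooth
at the origin, then $f$ is bounded there and $\lambda=0$. Finally,
$v'/v=vw\kappa_1$ and \eqref{Q} give
\[
r^2v^2f=r^2H'+r^2vwH\left(\kappa_1-\tfrac12H\right)=Q'+\tfrac12vwH\,Q.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The functions $v$, $w$ and $H$ are continuous on $[0,\rho)$. By Lemma
\ref{linear},
\[
Q(r)\exp\left(\frac12\int_0^rvwH\right)
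\]
is constant, and by \eqref{Q} it tends to $0$ as $r\to0$. Thus $Q\equiv0$. This
means that $\kappa_1=\kappa_2$ and $\kappa_2'=0$, so $\kappa_2\equiv H(0)/2=a$.
Therefore $w/v=ar$, which gives $|a|r<1$ and $u'=ar/\sqrt{1-a^2r^2}$.
Integration yields \eqref{cap}.
\end{proof}

\section{Radially symmetric solutions with a point singularity}\label{singular}

Throughout this section $u(r)$ is a smooth solution of \eqref{W} on
$D(\rho)\setminus\{0\}$, and $\lambda$ is the constant in \eqref{L}.

\subsection{Regularity of solutions}
Put $s=w/v$ and $k=Q/r$, and note that $|s|<1$. Since $rH=k+2s$, $vw=v^2s$ and
$1+v^2s^2=v^2$, equations \eqref{Q} and \eqref{L} become
\begin{equation}\label{sys}
rs'=s+k,\qquad rk'=v^2\left(\lambda r-k\left(1+\tfrac12sk\right)\right).
\end{equation}
This form of the Zheng--Liu integral appears in \cite{Tu}, where $k$ is the
hyperbolic curvature of the profile curve.

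\begin{lem}\label{bound}
For all small $r>0$ we have $|\kappa_1-\kappa_2|\le4|\lambda|$.
\end{lem}

\begin{proof}
Let $r_0\in(0,\rho)$ satisfy $4|\lambda|r_0<\frac32$, and suppose that
$|k(r_0)|>4|\lambda|r_0$. Replacing $u$ by $-u$ if necessary, we may take
$k(r_0)>0$. Choose $m$ with
\[
4|\lambda|r_0<m<\min\left\{k(r_0),\tfrac32\right\},
\]
and use the variable $\tau=\log(r_0/r)\in[0,\infty)$. Wherever
$m\le k\le\frac32$ we have $1+\frac12sk\ge\frac14$, so \eqref{sys} and $v\ge1$
give
\[
\frac{dk}{d\tau}\ge\frac m4-|\lambda|r_0>0.
\]
As $k>m$ at $\tau=0$, it follows that $k\ge\frac32$ for all large $\tau$. For
these $\tau$ we get $ds/d\tau=-(s+k)\le-\frac12$, contradicting $|s|<1$.
\end{proof}

\begin{lem}\label{reg}
The function $u$ extends to $C^{1,\alpha}_{\rm loc}(D(\rho))$ for every
$0<\alpha<1$, and $\beta=u''-\frac\lambda2\log r$ extends continuously to $r=0$.
As $r\to0$,
\begin{equation}\label{O}
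Q=O(r^2),\qquad H=O(|\log r|),\qquad w=O(r|\log r|).
\end{equation}
\end{lem}

\begin{proof}
Lemma \ref{bound} gives $Q=O(r^2)$, hence $\kappa_2'=O(1/r)$ and
$\kappa_2=O(|\log r|)$. Since $H=2\kappa_2+Q/r^2$ and $w/v=r\kappa_2$, we obtain
\eqref{O}, and also $v=1+O(r^2\log^2r)$. Now \eqref{L} reads
$Q'=\lambda r+O(r^3\log^2r)$, so
\[
r\kappa_2'=\kappa_1-\kappa_2=\frac\lambda2+O(r^2\log^2r).
\]
Thus $\kappa_2-\frac\lambda2\log r$ and $\kappa_1-\frac\lambda2\log r$ have
finite limits at $0$. So does $\beta$, because $u''=v^3\kappa_1$.

By \eqref{O}, $u$ extends as a $C^1$ function with $Du(0)=0$. The eigenvalues
$u''$ and $w/r$ of $D^2u$ are $O(|\log r|)$. Integrating along segments, we see
that $Du$ has modulus of continuity $O(\delta|\log\delta|)$ near the origin,
which gives the H\"older continuity.
\end{proof}

\subsection{Inverted catenoids}
Subtracting a constant, we assume that $u(0)=0$. Put $N=r^2+u^2$. The next lemma
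integrates \eqref{L}. Its first identity is the conservation law for dilations
found in \cite[Section 5]{ZMT}.

\begin{lem}\label{integrals}
We have $vHQ=2\lambda(rw-u)$ and $Q=\frac\lambda2N$.
\end{lem}

\begin{proof}
Using $v'=v^2w\kappa_1$, $H'Q=(\kappa_1-\kappa_2)Q'$ and \eqref{L}, we find
\[
(vHQ)'=2v\kappa_1\left(Q'+\tfrac12vwHQ\right)=2\lambda rw'=2\lambda(rw-u)'.
\]
By \eqref{O} the constant of integration is zero, which proves the first
identity. Inserting it into \eqref{L} gives
\[
Q'=\lambda rv^2-\lambda w(rw-u)=\lambda(r+uw)=\tfrac\lambda2N',
\]
and both $Q$ and $N$ tend to $0$ at the origin.
\end{proof}

\begin{lem}\label{catenoid}
Let $\lambda\ne0$ and define $c,a$ by \eqref{ca}. There is a smooth function
$t(r)$ on $(0,\rho)$, with $t'<0$ and $t\to+\infty$ as $r\to0$, such that
$(r,u(r))=(h(t(r)),\bar h(t(r)))$.
\end{lem}

\begin{proof}
The inverted profile $(\xi,\zeta)=(r,u)/N$ satisfies
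\[
\zeta'=\frac{(r^2-u^2)w-2ru}{N^2},\qquad (\xi')^2+(\zeta')^2=\frac{v^2}{N^2}.
\]
Lemma \ref{integrals} gives $vH=4(rw-u)/N$, and then by \eqref{Q}
\[
\frac\lambda2vN=vQ=\frac{4r^2(rw-u)}N-2rw=2rN\zeta'.
\]
So $t=(\zeta+a)/c$ has $t'=-v/r<0$. We must show that $\xi=|c|\cosh t$.

Take $t$ as parameter. The formula for the speed becomes $\xi_t^2+c^2=\xi^2$, so
$\xi_{tt}=\xi$ wherever $\xi_t\ne0$. The closed set $\{\xi_{tt}=\xi\}$ is
therefore also open, since a zero of $\xi_t$ at which $\xi_{tt}=\xi>0$ is
isolated. It is not empty, since $r\xi\to1$ as $r\to0$ and so $\xi$ is not
constant. Hence $\xi_{tt}=\xi$ everywhere, and
\[
\xi=Ae^t+Be^{-t},\qquad 4AB=c^2.
\]
To find $A$, integrate $u''=\frac\lambda2\log r+\beta$ twice from the origin.
Since $N=r^2(1+O(r^2\log^2r))$, we obtain
\[
\zeta=\frac\lambda4\log r+\frac{\beta(0)}2-\frac{3\lambda}8+o(1),
\qquad\text{that is,}\qquad t=\log\frac2{|c|r}+o(1).
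\]
Thus $t\to+\infty$ and $A=\lim\xi e^{-t}=|c|/2$, whence $B=|c|/2$. We have shown
that $(\xi,\zeta)=(|c|\cosh t,\,ct-a)$, and inverting once more proves the
lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main2} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main2}]
Lemma \ref{reg} gives the extension and (1). If $\lambda=0$, then $Q$ vanishes
near $0$ by Lemma \ref{bound}, and hence on $(0,\rho)$ by \eqref{L}. So
$\kappa_2$ is constant and \eqref{cap} follows as in Section \ref{smooth}.

If $\lambda\ne0$, the function $t$ of Lemma \ref{catenoid} maps $(0,\rho)$ onto
an interval $(t_*,\infty)$. Differentiating $h(t(r))=r$ shows that $h$ has no
critical point in this interval, so $t_*\ge t_{c,a}$. The graph of $u-u(0)$
therefore lies in $\Sigma_{c,a}$, and projection to the $xy$-plane gives
$\rho\le R_{c,a}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
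When $\rho=\infty$, case (3) of Theorem \ref{main2} is impossible, and
\eqref{cap} is defined for all $r$ only if $a=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CL} J. Chen and Y. Li, \emph{Radially symmetric solutions to the
graphic Willmore surface equation}, arXiv:1410.5547.

\bibitem{DD} K. Deckelnick and G. Dziuk, \emph{Error analysis of a finite
element method for the Willmore flow of graphs}, Interfaces Free Bound.
\textbf{8} (2006), 21--46.

\bibitem{GTT} A. Gruber, M. Toda and H. Tran, \emph{Stationary surfaces with
boundaries}, arXiv:1912.07103.

\bibitem{P} B. Palmer, \emph{Uniqueness theorems for Willmore surfaces with
fixed and free boundaries}, Indiana Univ. Math. J. \textbf{49} (2000),
1581--1601.

\bibitem{PP} B. Palmer and \'A. P\'ampano, \emph{The Euler--Helfrich
functional}, arXiv:2107.12500.

\bibitem{S} R. M. Sch\"atzle, \emph{The umbilic set of Willmore surfaces},
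arXiv:1710.06127.

\bibitem{Tu} Z. C. Tu, \emph{Axisymmetric membrane shapes in the Willmore and
Helfrich models: first integrals and a hyperbolic formulation},
arXiv:2606.01001.

\bibitem{ZMT} Y. H. Zhang, Z. McDargh and Z. C. Tu, \emph{First integrals of the
axisymmetric shape equation of lipid membranes}, arXiv:1611.07747.

\bibitem{ZL} W.-M. Zheng and J. Liu, \emph{Helfrich shape equation for
axisymmetric vesicles as a first integral}, Phys. Rev. E \textbf{48} (1993),
2856.

\bibitem{B1} \emph{A Bernstein theorem for Willmore graphs}, preprint,
arXiv:2612.20967.

\bibitem{B2} \emph{Every entire Willmore graph in $\R^3$ is a plane}, preprint,
arXiv:2612.27126.

\end{thebibliography}
\end{document}
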